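\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\alg}{\mathbb{A}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\tup}[1]{\mathbf{#1}}

\title{The complexity of quantified constraints:\\
a short proof of the Revised Chen Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carvalho, Martin and Zhuk showed that, for a finite idempotent algebra $\alg$,
the problem $\QCSP(\Inv(\alg))$ belongs to NP when $\alg$ has polynomially
generated powers (PGP) and is co-NP-hard when it does not. We give a short
proof whose only outside ingredient is the NP-completeness of 3SAT. In
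particular, we assume neither Zhuk's gap theorem nor any result on
switchability. The point is that PGP is always witnessed by a single term
operation, one that stays surjective when any one argument is fixed to a
suitable value.

Separately, we use the same method to reprove the gap theorem for all finite
algebras in a few lines, and to remove idempotence from the dichotomy.
\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} $\CSP(\mathcal{B})$ asks whether an
existentially quantified conjunction of atoms is true in a structure
$\mathcal{B}$. In the \emph{quantified} problem $\QCSP(\mathcal{B})$, universal
quantifiers are allowed as well. Chen \cite{ChenPGP} discovered that the cost
of these quantifiers is related to the number of generators needed for the
powers of the polymorphism algebra of $\mathcal{B}$. A finite algebra $\alg$
has \emph{polynomially generated powers} (PGP) if $\alg^n$ has a generating set
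of size polynomial in $n$. It has \emph{exponentially generated powers} (EGP)
if $\alg^n$ needs $\Omega(b^n)$ generators for some $b>1$.

For finite structures with constants, Chen conjectured that the QCSP is in NP
under PGP and is Pspace-complete in all other cases \cite{Meditations}. Zhuk
and Martin have refuted the second half \cite{Monsters}. The following form, in
which the language is the set $\Inv(\alg)$ of all relations invariant under
$\alg$, is the main theorem of Carvalho, Martin and Zhuk \cite{CMZ}.

\begin{theorem}[Revised Chen Conjecture]\label{thm:all}
For every finite idempotent algebra $\alg$, the problem $\QCSP(\Inv(\alg))$
belongs to NP if $\alg$ has PGP, and is co-NP-hard if it does not.
\end{theorem}

Our purpose is to give a simple and self-contained proof of
Theorem~\ref{thm:all}. Like the original, it also yields a classification
relative to the CSP.

\begin{corollary}\label{cor:csp}
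For every finite idempotent algebra $\alg$, the problem $\QCSP(\Inv(\alg))$ is
co-NP-hard or is polynomial-time equivalent to $\CSP(\Inv(\alg))$.
\end{corollary}

The proof sets two known kinds of operation against one another. Following
\cite[Appendix~A]{CMZ}, but without asking for idempotence, call
$f\colon A^k\to A$ a \emph{generalised Hubie-pol} if there are
$z_1,\ldots,z_k\in A$ such that
\[
f(A,\ldots,A,z_i,A,\ldots,A)=A\qquad\text{for every $i$, with $z_i$ as the
$i$th argument.}
\]
Following \cite{ZhukGap}, given proper subsets $\alpha,\beta$ of $A$ with
$\alpha\cup\beta=A$, call $f$ \emph{$\alpha\beta$-projective} if there is an
$i$ such that, for all $\tup{u}\in A^k$,
\[
u_i\in\alpha\ \Rightarrow\ f(\tup{u})\in\alpha
\qquad\text{and}\qquad
u_i\in\beta\ \Rightarrow\ f(\tup{u})\in\beta .
\]
We show that a finite idempotent algebra has a term operation of the first
kind, or else all its term operations are of the second kind for one pair
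$\alpha,\beta$ (Lemma~\ref{lem:alternative}). The first case gives PGP and
NP-membership together (Theorem~\ref{thm:easy}). The second gives EGP and
co-NP-hardness together (Theorem~\ref{thm:hard}). The proof is complete at the
end of Section~\ref{sec:main}. Section~\ref{sec:vignette} is a supplement on
algebras that are not idempotent.

\subsection{Infinite languages}

Since $\Inv(\alg)$ is infinite, an instance has to describe the relations it
uses. We keep the conventions of \cite{CMZ}. The algebra is fixed, and each
relation is given by a quantifier-free formula over equality and constants for
the elements of $A$. These formulas are presumed to define members of
$\Inv(\alg)$; an algorithm is not asked to check this. One may allow arbitrary
formulas, or only those in disjunctive normal form (DNF). We cover both
readings, by proving membership for arbitrary formulas and hardness for DNF.

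\subsection{Related work}

The proof of Theorem~\ref{thm:all} in \cite{CMZ}, and in the journal version
\cite{CMMZ}, rests on three substantial results.
\begin{enumerate}
\item[(a)] Zhuk's gap theorem: a finite algebra has EGP or is
\emph{switchable}, meaning that its powers are generated by the tuples that
change value a bounded number of times \cite[Lemmas 5 and 6, Theorem
7]{ZhukGap}.
\item[(b)] Zhuk's extraction of $\alpha$ and $\beta$ from EGP in the idempotent
case, through several successive families of invariant relations
\cite[Theorem 3, Lemmas 8--11]{ZhukGap}.
\item[(c)] The passage from switchability to sentences with unbounded
alternation. This combines \cite{ChenPGP} with the canonical sentences of
\cite{CMM} and a compactness argument.
\end{enumerate}
The simplest route previously known to us replaces (c) by a later argument of
Zhuk \cite{ZhukPGP}, which goes through an equivalent $\Pi_2$-sentence of
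exponential size. That route still needs (a) and (b). Here
Lemma~\ref{lem:alternative} and Lemma~\ref{lem:runs} take the place of all
three results. Because we obtain an operation rather than a generating set, we
can decompose the universal player's moves as they are made, and alternation
causes no extra work.

Several of our ideas have earlier sources. Generalised Hubie-pols with
$z_1=\cdots=z_k$ come from Chen's work on collapsibility \cite{ChenSICOMP}. The
way we combine strategies is his reactive composition \cite{ChenPGP}, of which
we prove the little that we need. The maximal choice in
Lemma~\ref{lem:alternative} is in the spirit of \cite[Lemma 9]{ZhukGap} and of
work on cube term blockers \cite{MMM,KS}. Lemma~\ref{lem:runs} is akin to the
proof by Kearnes, Kiss and Szendrei that pointed cube terms force polynomial
growth \cite{KKS}. The reduction in Theorem~\ref{thm:hard} is a streamlined
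form of the one in \cite{CMZ}, whose authors credit \cite{BC} for the idea.

\section{Preliminaries}

Throughout, $\alg$ is an algebra on a set $A$ of finite size $d\geq1$, and
$[k]=\{1,\ldots,k\}$. Operations act on tuples position by position. The
\emph{term operations} of $\alg$ are those built by composition from its basic
operations and the projections. They preserve every relation in $\Inv(\alg)$.
The algebra is \emph{idempotent} if they all satisfy $f(a,\ldots,a)=a$, in
which case they are all surjective.

For a $k$-ary operation $f$, an index $i\in[k]$ and a set $S\subseteq A$, let
\[
f_i^{-1}(S):=\{u_i : \tup{u}\in A^k,\ f(\tup{u})\in S\}.
\]
This set is monotone in $S$, and it contains $S$ when $f$ is idempotent. By
contraposition, $f$ is $\alpha\beta$-projective exactly when some $i$ satisfies
$f_i^{-1}(P)\subseteq P$ and $f_i^{-1}(Q)\subseteq Q$, where
$P=A\setminus\alpha$ and $Q=A\setminus\beta$. The requirements on
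$\alpha,\beta$ say that $P$ and $Q$ are non-empty and disjoint.

Write $f[g_1,\ldots,g_k]$ for the operation
$h=f(g_1(\tup{u}^1),\ldots,g_k(\tup{u}^k))$ in which all the variables $u^i_j$
are distinct, and index its arguments by the pairs $(i,j)$. If
$g_1,\ldots,g_k$ are surjective, then
\begin{equation}\label{eq:chain}
h_{(i,j)}^{-1}(S)\ \supseteq\ (g_i)_j^{-1}\bigl(f_i^{-1}(S)\bigr).
\end{equation}
Indeed, if $g_i(\tup{u}^i)=v_i$ and $f(\tup{v})\in S$, we can choose the other
tuples $\tup{u}^\ell$ so that $g_\ell(\tup{u}^\ell)=v_\ell$.

\subsection{Games, adversaries and runs}

After adding dummy variables, an instance of $\QCSP(\Inv(\alg))$ has the form
\[
\phi=\forall x_1\exists y_1\cdots\forall x_n\exists y_n\
\psi(\tup{x},\tup{y}),
\]
where $\psi$ is a conjunction of atoms. Term operations preserve each atom, and
so they preserve $\psi$.

An \emph{adversary} is a set $X\subseteq A^n$. Call a map $s\colon X\to A^n$
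\emph{reactive} if, for every $t$, the first $t$ entries of $\tup{x}$ determine
the first $t$ entries of $s(\tup{x})$. A \emph{winning strategy against $X$} is
a reactive map $s\colon X\to A^n$ such that $\psi(\tup{x},s(\tup{x}))$ holds
for all $\tup{x}\in X$. For $X=A^n$ this is just a list of Skolem functions, so
$\phi$ is true iff there is a winning strategy against $A^n$.

A \emph{run} of a tuple is a maximal interval of positions on which it is
constant. With $n$ understood, let $W_r$ be the set of tuples in $A^n$ with at
most $r$ runs. Then $|W_r|\leq d^{\,r}n^{r-1}$, and $W_r=A^n$ for $r\geq n$.

\section{The Revised Chen Conjecture}\label{sec:main}

\subsection{The algebraic dichotomy}

Say that an operation $f$ \emph{merges} a list $(S_1,\ldots,S_m)$ of subsets of
$A$ if
\[
f_i^{-1}(S_1)\cap\cdots\cap f_i^{-1}(S_m)\neq\emptyset
\qquad\text{for every argument $i$ of $f$.}
\]
A generalised Hubie-pol is precisely an operation that merges the list of all
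$d$ singletons, with $z_i$ taken from the $i$th intersection.

\begin{lemma}\label{lem:alternative}
Let $\alg$ be idempotent, and suppose that none of its term operations is a
generalised Hubie-pol. Then there are proper subsets $\alpha,\beta$ of $A$,
with $\alpha\cup\beta=A$, such that every term operation is
$\alpha\beta$-projective.
\end{lemma}

\begin{proof}
Consider the lists $(S_1,\ldots,S_d)$ of non-empty subsets of $A$ that no term
operation merges. The list of singletons is one. Choose one with
$|S_1|+\cdots+|S_d|$ as large as possible. The identity operation does not
merge it, so $S_1\cap\cdots\cap S_d=\emptyset$. Let $m$ be greatest such that
$P:=S_1\cap\cdots\cap S_m$ is non-empty, and put $Q:=S_{m+1}$. Then $P$ and $Q$
are non-empty and disjoint.

Let $f$ be any term operation, of arity $k$. For $i\in[k]$ consider the list
\[
L_i:=\bigl(f_i^{-1}(S_1),\ldots,f_i^{-1}(S_d)\bigr),
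\]
which by idempotence contains $(S_1,\ldots,S_d)$ entry by entry. Suppose that
every $L_i$ is strictly larger. By maximality, each $L_i$ is merged by some
term operation $g_i$. But then $f[g_1,\ldots,g_k]$ merges $(S_1,\ldots,S_d)$ by
\eqref{eq:chain}, a contradiction.

Hence $L_i=(S_1,\ldots,S_d)$ for some $i$, and therefore
$f_i^{-1}(P)\subseteq P$ and $f_i^{-1}(Q)\subseteq Q$. So we may take
$\alpha:=A\setminus P$ and $\beta:=A\setminus Q$.
\end{proof}

\subsection{NP-membership}

A generalised Hubie-pol expresses a tuple with many runs in terms of tuples
with fewer runs, and it does so while reading the tuple from left to right.

\begin{lemma}\label{lem:runs}
Let $f$ be a $k$-ary generalised Hubie-pol and let $r\geq 2k$. There are
reactive maps $G_1,\ldots,G_k\colon W_r\to W_{r-1}$ such that
$f(G_1(\tup{x}),\ldots,G_k(\tup{x}))=\tup{x}$ for all $\tup{x}\in W_r$.
\end{lemma}

\begin{proof}
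For each $j\in[k]$ and $a\in A$, fix a tuple $\tup{u}(j,a)\in A^k$ whose $j$th
entry is $z_j$ and whose image under $f$ is $a$. Given $\tup{x}\in W_r$, label
its runs from left to right by
\[
1,1,\ 2,2,\ \ldots,\ k,k,\ k,k,\ \ldots
\]
and let $j(t)$ be the label of the run containing position $t$. Define
\[
\bigl(G_1(\tup{x})_t,\ldots,G_k(\tup{x})_t\bigr):=\tup{u}(j(t),x_t).
\]
Then $f(G_1(\tup{x}),\ldots,G_k(\tup{x}))=\tup{x}$. Each $G_i$ is reactive,
because $j(t)$ depends only on $x_1,\ldots,x_t$.

The tuple $G_i(\tup{x})$ is constant on each run of $\tup{x}$, so it has no
more runs than $\tup{x}$. If $\tup{x}$ has exactly $r\geq2k$ runs, then two
adjacent runs carry the label $i$. On both of them $G_i(\tup{x})$ takes the
value $z_i$, so it has fewer than $r$ runs. Thus $G_i(\tup{x})\in W_{r-1}$ in
all cases.
\end{proof}

For example, let $f$ be binary addition modulo $3$, with $z_1=z_2=0$. The tuple
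$112122$, which has four runs, is written as the sum of $000122$ and $112000$,
which have three each.

\begin{theorem}\label{thm:easy}
If some term operation of $\alg$ is a generalised Hubie-pol, then $\alg$ has
PGP and $\QCSP(\Inv(\alg))$ is in NP.
\end{theorem}

\begin{proof}
Let $f$ be such an operation, of arity $k$. By Lemma~\ref{lem:runs}, every
tuple of $W_r$ is generated from $W_{r-1}$ when $r\geq2k$. So $W_{2k-1}$, which
has polynomial size, generates $\alg^n$. This is PGP.

Now fix an instance $\phi$, let $r\geq 2k$, and let $s$ be a winning strategy
against $W_{r-1}$. For $\tup{x}\in W_r$ put
\[
s'(\tup{x}):=f\bigl(s(G_1(\tup{x})),\ldots,s(G_k(\tup{x}))\bigr).
\]
This map is reactive, since $s$ and the $G_i$ are. The $k$ tuples
$(G_i(\tup{x}),s(G_i(\tup{x})))$ satisfy $\psi$, and hence so does their image
$(\tup{x},s'(\tup{x}))$ under $f$. Thus $s'$ is a winning strategy against
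$W_r$.

By induction in one direction and restriction in the other, $\phi$ is true iff
there is a winning strategy against $W_{2k-1}$. Such a strategy is a table of
polynomial size. We guess it, evaluate $\psi$ on each row, and check reactivity
on each pair of rows.
\end{proof}

\subsection{co-NP-hardness}

\begin{theorem}\label{thm:hard}
Suppose that every term operation of $\alg$ is $\alpha\beta$-projective, where
$\alpha,\beta$ are proper subsets of $A$ with $\alpha\cup\beta=A$. Then $\alg$
has EGP and $\QCSP(\Inv(\alg))$ is co-NP-hard.
\end{theorem}

\begin{proof}
Let $\theta$ be a propositional DNF formula in variables $v_1,\ldots,v_n$.
Define $R_\theta\subseteq A^n$ by replacing each positive literal $v_t$ with
the condition $x_t\in\alpha$, and each negative literal $\neg v_t$ with the
condition $x_t\in\beta$. Then $R_\theta\in\Inv(\alg)$. Indeed, if $i$ witnesses
that $f$ is $\alpha\beta$-projective, each such condition that holds of
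$\tup{x}^i$ also holds of $f(\tup{x}^1,\ldots,\tup{x}^k)$.

We claim that $\theta$ is a tautology iff $R_\theta=A^n$. Suppose that $\theta$
is a tautology and $\tup{x}\in A^n$. Make $v_t$ true exactly when
$x_t\in\alpha$. As $\alpha\cup\beta=A$, true literals become true conditions,
so $\tup{x}\in R_\theta$. Conversely, given an assignment that falsifies
$\theta$, choose $x_t\notin\beta$ when $v_t$ is true and $x_t\notin\alpha$ when
$v_t$ is false. False literals become false conditions, so
$\tup{x}\notin R_\theta$.

Deciding whether $\theta$ is a tautology is co-NP-complete even with at most
three literals per disjunct, this being the complement of 3SAT \cite{Papa}.
Each disjunct of $R_\theta$ then expands into at most $d^3$ conjunctions of
atoms $x_t=a$. So a DNF for $R_\theta$ can be written in polynomial time, and
$\theta\mapsto\forall x_1\cdots\forall x_n\,R_\theta(\tup{x})$ is the required
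reduction.

Finally, consider the $2^n$ sets $P_1\times\cdots\times P_n$ in which each
$P_t$ is $A\setminus\alpha$ or $A\setminus\beta$. They are non-empty and
pairwise disjoint. The complement of each is $R_\theta$ for a disjunction
$\theta$ of $n$ literals, and so is invariant. A generating set of $\alg^n$
must therefore meet all $2^n$ of them, which gives EGP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:alternative}, one of Theorems~\ref{thm:easy} and
\ref{thm:hard} applies to $\alg$. If $\alg$ has PGP it is the former, since PGP
excludes EGP. If $\alg$ does not have PGP it is the latter.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:csp}]
In the case of Theorem~\ref{thm:easy}, the search for a winning strategy
against $W_{2k-1}$ is itself a CSP instance of polynomial size. For each
$a\in A$ take a variable $c_a$ constrained to $\{a\}$, a relation that is
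invariant by idempotence. For each $\tup{a}\in W_{2k-1}$ take a copy of $\psi$
with $c_{a_t}$ in place of $x_t$, and a variable $y_{a_1\ldots a_t}$ in place
of $y_t$. The solutions are exactly the winning strategies. The reduction in
the other direction is trivial.
\end{proof}

\section{A non-idempotent vignette}\label{sec:vignette}

Theorem~\ref{thm:easy} did not use idempotence. In this section we obtain the
other half of the dichotomy without it too. The growth rate needs only a count.

\begin{proposition}\label{prop:count}
If no term operation of a finite algebra $\alg$ is a generalised Hubie-pol,
then $\alg$ has EGP.
\end{proposition}

\begin{proof}
We have $d\geq2$, since otherwise the identity is a generalised Hubie-pol. Let
$\Lambda$ generate $\alg^n$. Any $\tup{x}\in A^n$ is
$f(\tup{x}^1,\ldots,\tup{x}^k)$ for a term operation $f$ and tuples
$\tup{x}^1,\ldots,\tup{x}^k\in\Lambda$. By hypothesis there are an index $i$
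and a map $\pi\colon A\to A$ such that $f(\tup{u})\neq\pi(u_i)$ for all
$\tup{u}$. So $\tup{x}$ differs from $\pi(\tup{x}^i)$ in every position. Given
$\pi$ and $\tup{x}^i$, only $(d-1)^n$ tuples do this. Hence
$d^n\leq d^d\,|\Lambda|\,(d-1)^n$.
\end{proof}

Together with the first paragraph of the proof of Theorem~\ref{thm:easy}, this
recovers Zhuk's theorem that every finite algebra is switchable or has EGP.

\begin{theorem}\label{thm:general}
Theorem~\ref{thm:all} holds for every finite algebra, idempotent or not.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:easy} and Proposition~\ref{prop:count}, it suffices to
prove co-NP-hardness when no term operation is a generalised Hubie-pol.

First we find $a,b\in A$ such that no surjective term operation merges
$(\{a\},\{b\})$. The argument is that of \v{C}ern\'y's criterion for
synchronising automata \cite{Cerny}. Suppose there is no such pair. We show by
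induction on $m\geq 2$ that every list $(\{a_1\},\ldots,\{a_m\})$ is merged by
a surjective term operation. For $m>2$, take a surjective term operation $f$
merging $(\{a_1\},\{a_2\})$. For each argument $i$, choose $c_2$ in
$f_i^{-1}(\{a_1\})\cap f_i^{-1}(\{a_2\})$ and $c_\ell$ in
$f_i^{-1}(\{a_\ell\})$ for $\ell>2$, and let $g_i$ be a surjective term
operation merging $(\{c_2\},\ldots,\{c_m\})$. Then $f[g_1,\ldots,g_k]$ is
surjective, and merges the given list by \eqref{eq:chain}. The list of all
singletons now gives a contradiction.

Call a triple $(U,P,Q)$ of subsets of $A$ \emph{blocked} if no term operation
whose image contains $U$ merges $(P,Q)$. Thus $(A,\{a\},\{b\})$ is blocked, and
the identity operation shows that $P\cap Q=\emptyset$ in every blocked triple.
Given a 3SAT instance $\theta$ on $v_1,\ldots,v_n$, obtain
$\theta_{P,Q}(\tup{x})$ by replacing the literals $v_t$ and $\neg v_t$ with
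$x_t\in P$ and $x_t\in Q$, respectively. Let $N$ consist of those
$\tup{x}\in A^{n+d}$ such that, for some blocked $(U,P,Q)$, every element of
$U$ occurs in $\tup{x}$ and $\theta_{P,Q}(\tup{x})$ holds. Let $R$ be the
complement of $N$.

If $\tup{x}\in N$ by way of $(U,P,Q)$, we satisfy $\theta$ by making $v_t$ true
exactly when $x_t\in P$. Conversely, a satisfying assignment, written with $a$
for true and $b$ for false and followed by a listing of $A$, belongs to $N$. So
$\forall\tup{x}\,R(\tup{x})$ holds iff $\theta$ is unsatisfiable. Moreover, $R$
is the conjunction, over the constantly many blocked triples, of
\[
\neg\theta_{P,Q}(\tup{x})\ \vee\ \bigvee_{c\in U}\ \bigwedge_{t\in[n+d]}
x_t\neq c .
\]
Each of these is a DNF of polynomial size in the literals $x_t\neq c$.
Multiplying out gives a DNF for $R$ in polynomial time.

It remains to show that $R\in\Inv(\alg)$. Suppose that
$\tup{x}^1,\ldots,\tup{x}^k\in R$, while
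$\tup{x}=f(\tup{x}^1,\ldots,\tup{x}^k)$ lies in $N$ by way of $(U,P,Q)$ for
some term operation $f$. Let $U_i$ be the set of entries of $\tup{x}^i$, and
put $P_i:=\{x^i_t: x_t\in P\}$ and $Q_i:=\{x^i_t:x_t\in Q\}$. Then
$\theta_{P_i,Q_i}(\tup{x}^i)$ holds, so $(U_i,P_i,Q_i)$ is not blocked. Take a
term operation $g_i$ that merges $(P_i,Q_i)$ and whose image contains $U_i$,
and let $h:=f[g_1,\ldots,g_k]$. Every $x^\ell_t$ has a preimage under $g_\ell$.
Hence every $x_t$ has a preimage under $h$, and its $i$th block may be any
preimage of $x^i_t$ under $g_i$. It follows that the image of $h$ contains $U$,
that $h_{(i,j)}^{-1}(P)\supseteq (g_i)_j^{-1}(P_i)$, and that
$h_{(i,j)}^{-1}(Q)\supseteq (g_i)_j^{-1}(Q_i)$. So $h$ merges $(P,Q)$, although
$(U,P,Q)$ is blocked.
\end{proof}

\section{Discussion}

Generalised Hubie-pols appear in \cite{CMZ} as a tool in the analysis of
three-element algebras. By Theorem~\ref{thm:easy} and
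Proposition~\ref{prop:count} they characterise PGP on every finite domain, and
this is what makes the proof short. We are not aware of an earlier statement of
this characterisation, or of the hardness half of Theorem~\ref{thm:general}.
NP-membership without idempotence is due, for finite languages, to Zhuk
\cite{ZhukPGP}.

We have not tried to optimise the polynomials. The exponent in
Theorem~\ref{thm:easy} depends on the arity of a generalised Hubie-pol, whereas
that in \cite{ZhukPGP} depends on the least number of switches needed for
generation, which may be smaller. It would be interesting to know how far apart
these two parameters can be.

\end{document}
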